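\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks, citecolor=blue, linkcolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\Dyes}{\mathcal{D}_{\mathrm{yes}}}
\newcommand{\Dno}{\mathcal{D}_{\mathrm{no}}}

\title{Unbounded-width CSPs are Untestable: A Proof by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
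In the bounded-degree model of Goldreich and Ron (\textit{Algorithmica, 2002}), a tester explores an instance of a constraint satisfaction problem (CSP) by asking for the constraints on individual variables. Fei (\textit{RANDOM, 2026}) showed that testing satisfiability takes $\Omega(n)$ queries whenever the CSP has unbounded width. We give a short proof of this theorem in full generality.

The original proof uses an expander gadget to turn every good assignment into a good solution of a linear system. We show that this step is unnecessary: it is enough that an assignment predicts the right-hand sides of the system, because there are too few assignments to predict random ones. Apart from Hoeffding's inequality, we assume only the algebraic characterization of bounded width, which the original proof also assumes.
\end{abstract}

\section{Introduction}

A property tester reads a small part of a large object and must tell whether the object has a given property or is far from having it. This paper concerns the case where the object is a system of constraints and the property is satisfiability. The available constraints are described by a template.

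\begin{definition}
A \emph{CSP template} $(D,\Gamma)$ consists of a nonempty finite set $D$ and a finite family $\Gamma$ of relations $R\subseteq D^k$, each with its own \emph{arity} $k\geq 1$. A \emph{constraint} on a set of variables $V$ has the form $((v_1,\dots,v_k),R)$, with $R\in\Gamma$ of arity $k$ and $v_1,\dots,v_k\in V$ distinct. An \emph{assignment} $\sigma:V\to D$ \emph{satisfies} this constraint if $(\sigma(v_1),\dots,\sigma(v_k))\in R$. An \emph{instance} is a finite set $V$ with a finite multiset of constraints on it. The instance is \emph{satisfiable} if one assignment satisfies all its constraints.
\end{definition}

For example, graph 3-colorability is expressed by $D=\{1,2,3\}$ and the single relation $\neq$.

\subsection{The Testing Problem}

The \emph{degree} of a variable is the number of constraints in which it occurs.

\begin{definition}
In the model $\BD(d,n)$, the input is an instance on a known set of $n$ variables, all of degree at most $d$. A \emph{query} names a variable and receives a constraint on that variable that has not yet been shown, chosen by the oracle, or $\perp$ if none remains. An \emph{$\varepsilon$-tester} is a randomized, possibly adaptive algorithm with two guarantees:
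\begin{enumerate}[label=(\arabic*)]
\item It accepts each satisfiable input with probability at least $2/3$.
\item It rejects each \emph{$\varepsilon$-far} input with probability at least $2/3$. An input is $\varepsilon$-far if every assignment violates at least $\varepsilon dn$ constraints, that is, if it cannot be made satisfiable with fewer deletions.
\end{enumerate}
\end{definition}

The model is due to Goldreich and Ron, who determined that bipartiteness has query complexity $\widetilde\Theta(\sqrt n)$~\cite{GR99,GR02}. Bogdanov, Obata and Trevisan~\cite{BOT02} proved linear lower bounds for $\mathsf{3LIN}$, $\mathsf{3SAT}$ and 3-colorability, and Yoshida~\cite{Yos11} connected constant-query testing of general CSPs to linear programming. Fei~\cite{Fei26} then extended the linear lower bound to all templates of \emph{unbounded width}, meaning those for which local consistency fails to decide satisfiability (Definition~\ref{def:width}). Our purpose is to give a simpler proof of that result.

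\begin{theorem}[{\cite[Theorem 1.6]{Fei26}}]\label{thm:main}
Let $(D,\Gamma)$ have unbounded width. Then there are $\varepsilon\in(0,1)$, $d\in\mathbb N$ and $\gamma>0$ such that, for all sufficiently large $n$, every $\varepsilon$-tester in $\BD(d,n)$ makes at least $\gamma n$ queries.
\end{theorem}

Fei, Minzer and Wang~\cite{FMW26} have since carried this bound over to multi-pass streaming. Yoshida~\cite{Yos26} has shown that every bounded-width template has a sublinear-query tester, so the hypothesis of Theorem~\ref{thm:main} cannot be weakened.

\subsection{Discussion: Decoding vs.\ Counting}

Like~\cite{Fei26}, we start from a sparse system of equations $x_1+x_2+x_3=b$ over an Abelian group and replace each equation by a gadget. The gadgets need constants, which $\Gamma$ can supply only up to a symmetry. In 3-coloring, for instance, a triangle provides three reference colors, but it does not control their order. Since degrees are bounded, the instance needs linearly many such reference sets, and an assignment may order each of them differently.

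The proofs in~\cite{BOT02,Fei26} connect the reference sets by an expander, which forces most of them to agree. An assignment that violates few constraints can then be decoded into a good solution of the linear system, and a separate argument shows that a random system has no good solution. For general templates this requires a hypergraph expander gadget, whose analysis combines a stability lemma for permutations with a martingale argument on random matchings~\cite[Section 5.1 and Appendix D.2]{Fei26}.

We let the reference sets disagree. A satisfied gadget still reveals its right-hand side $b$ through its three primary variables and its own reference set. Suppose the system has $3m$ unknowns and $\ell m$ equations, and the gadgets share $m$ reference sets. Then all these predictions are determined by $O(m)$ variables, with a constant that does not depend on $\ell$. So only $2^{O(m)}$ vectors of predictions are possible. When $\ell$ is a large constant, a random vector of $\ell m$ right-hand sides is far from every one of them.

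This count is the entire soundness proof. It replaces the expander gadget, its analysis, and the bound on the value of a random linear system. It also works for any fixed left-hand sides, so the only randomness is a vector of independent group elements. Finally, it asks so little of the gadgets that one direct construction serves all templates, with no preliminary reductions to cores or to templates closed under repetition of variables. The reduction is shown to be sound only for random right-hand sides, which is all that Theorem~\ref{thm:main} requires.

\paragraph{Sources of the ingredients.}
The route through linear equations and universal algebra is that of~\cite{Fei26}, which builds on Dalmau and Krokhin~\cite{DK13}. Our gadget combines three known devices: encoding a polymorphism by an instance~\cite{Gei68}, correcting it by an automorphism of the core~\cite{BJK05}, and taking the most frequent value among copies of a variable~\cite[Appendix B]{Fei26}. Attaching the constants to the first unknown of each equation also comes from~\cite{Fei26}. Lemma~\ref{lem:equations} is in substance from~\cite{BOT02}, and we include a proof. Comparing a locally uniform distribution of small support with the uniform one is a familiar way to prove testing lower bounds; see~\cite{GGR98,BHR05}. Our contribution is to do the counting after the gadgets have been inserted, so that the constants need not be synchronized.

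\subsection{An Open Problem}

Both proofs rest on the same deep result from universal algebra (Theorem~\ref{thm:algebra}). Ours uses it only to obtain the finite object described in Lemma~\ref{lem:gadget}.

\begin{question}
Is there a direct combinatorial derivation of Lemma~\ref{lem:gadget} from the failure of local consistency?
\end{question}

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$. The following notion is due to Feder and Vardi~\cite{FV98}.

\begin{definition}\label{def:width}
A \emph{partial solution} of an instance is an assignment to some of its variables that satisfies all constraints lying within them. The instance is \emph{$k$-consistent} if it has a nonempty family of partial solutions, closed under restriction, in which each member on fewer than $k$ variables extends within the family to any one further variable. A template has \emph{bounded width} if, for some $k$, all its $k$-consistent instances are satisfiable, and \emph{unbounded width} otherwise.\footnote{The algebraic literature allows a variable to repeat within a constraint. This only adds instances, so unbounded width in our sense implies unbounded width in that sense.}
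\end{definition}

It is convenient to index the arguments of an operation by an arbitrary nonempty finite set $X$.

\begin{definition}
An operation $f:D^X\to D$ \emph{preserves} $R\subseteq D^k$ if, for all $h_1,\dots,h_k\in D^X$,
\[
(h_1(x),\dots,h_k(x))\in R\ \text{ for all }x\in X
\quad\Longrightarrow\quad
(f(h_1),\dots,f(h_k))\in R.
\]
A \emph{polymorphism} of $(D,\Gamma)$ is an operation that preserves all relations of $\Gamma$, and an \emph{endomorphism} is a polymorphism with one argument. An operation is \emph{idempotent} if, for each $c\in D$, it sends the constant function with value $c$ to $c$.
\end{definition}

Fix an endomorphism $\rho$ of $(D,\Gamma)$ whose image $C=\rho(D)$ is as small as possible. The \emph{core} is the template on $C$ obtained by restricting every relation of $\Gamma$ to $C$. Every endomorphism $\psi$ of the core is a permutation of $C$, since otherwise $\psi\circ\rho$ would have a smaller image than $\rho$. Its inverse is a power of $\psi$, and so is again an endomorphism of the core.

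\section{The Gadget from Universal Algebra}

For a finite Abelian group $\G$ and an element $b\in\G$, let
\[
S_b=\{x\in\G^3 : x_1+x_2+x_3=b\}.
\]
We use the characterization of bounded width in the following standard form.

\begin{theorem}[\cite{BK14,Val09,Sze92}]\label{thm:algebra}
If $(D,\Gamma)$ has unbounded width, then there are a finite Abelian group $\G$ with $|\G|\geq2$, a set $B\subseteq C$ and a surjection $\varphi:B\to\G$ with the following property. For every idempotent polymorphism $f:C^X\to C$ of the core, there is an operation $F:\G^X\to\G$ that preserves every $S_b$ and satisfies
\[
f(h)\in B\quad\text{and}\quad\varphi(f(h))=F(\varphi\circ h)\qquad\text{for all }h\in B^X.
\]
\end{theorem}

\begin{remark}
This is the result quoted as Theorem 3.2 in~\cite{Fei26}, applied to the core with all constants added, and with the terms ``subalgebra'' and ``homomorphic image'' written out. That template has unbounded width, as one sees by composing partial solutions with $\rho$. By Barto and Kozik~\cite{BK14}, its polymorphism algebra generates a variety admitting the unary or the affine type. Valeriote~\cite[Proposition 3.1]{Val09} then gives a subalgebra with a strictly simple quotient of one of these types, and Szendrei~\cite[Theorem 6.1]{Sze92} gives the group structure on the quotient.
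\end{remark}

The next lemma provides one gadget $Q_b$ for each right-hand side $b$. All the gadgets have the same variables, and the sets $P_1,P_2,P_3$ are the parts that will be shared with other gadgets.

\begin{lemma}\label{lem:gadget}
Let $(D,\Gamma)$ have unbounded width, and let $\G$ be as in Theorem~\ref{thm:algebra}. There are a finite set $W$, a subset $P=P_1\sqcup P_2\sqcup P_3$ of $W$, assignments $\tau_x:W\to D$ for $x\in\G^3$, and sets $Q_b$ of constraints on $W$ for $b\in\G$, such that:
\begin{enumerate}[label=(\arabic*)]
\item The assignment $\tau_x$ satisfies $Q_{x_1+x_2+x_3}$, and its restriction to $P_i$ depends only on $x_i$.
\item There is a single map $\dec:D^P\to\G$ such that $\dec(\sigma|_P)=b$ whenever $b\in\G$ and $\sigma:W\to D$ satisfies $Q_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct the gadgets and then verify (2) in two steps.

\medskip\noindent\textbf{Step 1: the construction.}
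Let $r\geq1$ bound the arities in $\Gamma$, and let $W$ be the set of pairs $(g,j)$ with $g:\G^3\to D$ and $j\in[r|D|]$. The variables with first coordinate $g$ form the \emph{cloud} of $g$. Put $\tau_x(g,j)=g(x)$, and let $Q_b$ consist of all constraints on $W$ that are satisfied by $\tau_x$ for every $x\in S_b$.

Choose $s:\G\to B$ with $\varphi\circ s=\mathrm{id}$. Define functions on $\G^3$ by $s_i(x)=s(x_i)$ for $i\in[3]$ and $\bar c(x)=c$ for $c\in C$, and call these functions \emph{special}. Their restrictions to any $S_b$ are pairwise distinct, because $s$ is injective, $|\G|\geq 2$, and any two coordinates of a point of $S_b$ can be chosen freely. Let $P_1$ be the union of the clouds of $s_1$ and of all the $\bar c$. Let $P_2$ and $P_3$ be the clouds of $s_2$ and $s_3$. Then (1) holds by definition.

\medskip\noindent\textbf{Step 2: a solution gives a polymorphism.}
Suppose $\sigma$ satisfies $Q_b$. Let $\mu(g)$ be the most frequent value of $\sigma$ on the cloud of $g$, with ties broken by a fixed order on $D$. This value occurs at least $r$ times in the cloud. Extend each $h:S_b\to D$ to a function $\hat h:\G^3\to D$, using the unique special extension when there is one, and set $f(h)=\mu(\hat h)$. Thus
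\begin{equation}\label{eq:special}
f(g|_{S_b})=\mu(g)\qquad\text{for every special }g.
\end{equation}
We claim that $f:D^{S_b}\to D$ is a polymorphism. Let $R\in\Gamma$, and suppose $(h_1(x),\dots,h_k(x))\in R$ for all $x\in S_b$. Since $k\leq r$, we can pick distinct variables $w_1,\dots,w_k$ with $w_j$ in the cloud of $\hat h_j$ and $\sigma(w_j)=f(h_j)$. For $x\in S_b$ we have $\tau_x(w_j)=h_j(x)$, so the constraint $((w_1,\dots,w_k),R)$ belongs to $Q_b$. As $\sigma$ satisfies it, $(f(h_1),\dots,f(h_k))\in R$.

\medskip\noindent\textbf{Step 3: recovering $b$.}
Define $\psi:C\to C$ by $\psi(c)=\rho(\mu(\bar c))$. By~\eqref{eq:special} we have $\psi(c)=\rho(f(\bar c|_{S_b}))$, so $\psi$ is an endomorphism of the core. The restriction of $\psi^{-1}\circ\rho\circ f$ to $C^{S_b}$ is therefore an idempotent polymorphism of the core. Let $F$ be the operation that Theorem~\ref{thm:algebra} associates with it. The function $p_i=\varphi\circ s_i|_{S_b}$ is the $i$-th coordinate projection on $S_b$, so $(p_1(x),p_2(x),p_3(x))\in S_b$ for all $x\in S_b$. Since $F$ preserves $S_b$, Theorem~\ref{thm:algebra} and~\eqref{eq:special} give
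\[
b=\sum_{i=1}^3F(p_i)=\sum_{i=1}^3\varphi\bigl(\psi^{-1}(\rho(\mu(s_i)))\bigr).
\]
The last expression does not involve $b$. It depends only on the values $\mu(\bar c)$ and $\mu(s_i)$, and hence only on $\sigma|_P$. Define $\dec$ by this expression wherever it makes sense, and as $0$ elsewhere.
\end{proof}

\section{Local Independence of Linear Equations}

We now choose the left-hand sides of a system with $3m$ unknowns and $\ell m$ equations. They are given by maps $\pi_1,\pi_2,\pi_3:[\ell m]\to[m]$ that are \emph{$\ell$-to-one}, meaning that every value is taken exactly $\ell$ times. The unknowns are the entries of $y_1,y_2,y_3\in\G^m$, and the equations are
\begin{equation}\label{eq:system}
y_1(\pi_1(a))+y_2(\pi_2(a))+y_3(\pi_3(a))=b_a\qquad(a\in[\ell m]).
\end{equation}

\begin{definition}
Let $\Dyes$ be the distribution of the vector $\bb=(b_a)\in\G^{\ell m}$ defined by~\eqref{eq:system} when the $3m$ unknowns are independent and uniform. Let $\Dno$ be the uniform distribution on $\G^{\ell m}$.
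\end{definition}

\begin{lemma}[cf.\ \cite{BOT02}]\label{lem:equations}
Let $\ell,m\geq1$ and $\delta=1/(100\ell^2)$. There are $\ell$-to-one maps $\pi_1,\pi_2,\pi_3$ for which $\Dyes$ is uniform on every set of at most $\delta m$ coordinates.
\end{lemma}

\begin{proof}
Call a nonempty set $T\subseteq[\ell m]$ \emph{bad} if $|\pi_i(T)|\leq|T|/2$ for all three $i$. A singleton is never bad. Choose the maps independently and uniformly among $\ell$-to-one maps, fix $T$ of size $k$ with $2\leq k\leq\delta m$, and put $j=\lfloor k/2\rfloor$. A given $j$-element subset of $[m]$ contains $\pi_i(T)$ with probability $\binom{\ell j}{k}/\binom{\ell m}{k}\leq(j/m)^k$. Hence
\[
\mathbb P\bigl[|\pi_i(T)|\leq k/2\bigr]
\leq\binom mj\Bigl(\frac jm\Bigr)^k
\leq e^j\Bigl(\frac jm\Bigr)^{k-j}
\leq\Bigl(\frac{ek}{2m}\Bigr)^{k/2}.
\]
Since $e^{5/2}2^{-3/2}<5$, the expected number of bad sets of size at most $\delta m$ is at most
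\[
\sum_{2\leq k\leq\delta m}\Bigl(\frac{e\ell m}{k}\Bigr)^k\Bigl(\frac{ek}{2m}\Bigr)^{3k/2}
\leq\sum_{2\leq k\leq\delta m}\Bigl(5\ell\sqrt{k/m}\Bigr)^k
\leq\sum_{k\geq2}2^{-k}<1.
\]
Fix maps for which there is no such set.

If $1\leq|T|\leq\delta m$, then $|\pi_i(T)|>|T|/2$ for some $i$, so $\pi_i$ takes some value exactly once on $T$, say at $a$. The unknown $y_i(\pi_i(a))$ then occurs in equation $a$ and in no other equation of $T$. Thus $b_a$ is uniform and independent of the coordinates in $T\setminus\{a\}$. The lemma follows by induction on $|T|$.
\end{proof}

\section{The Reduction}

\subsection{The Construction}

Fix a template of unbounded width and the objects given by Lemma~\ref{lem:gadget}. Each $Q_b$ is nonempty, since that lemma implies that $\tau_x$ does not satisfy $Q_b$ when $x\notin S_b$. Define the constants
\[
\ell=\bigl\lceil 8(|P|\ln|D|+1)\bigr\rceil,\qquad
K=\ell|W|,\qquad
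d=\ell\max_{b\in\G}|Q_b|,\qquad
\varepsilon=\frac1{8dK}.
\]
Given $n\geq2K$, put $m=\lfloor n/K\rfloor$, so that $m\geq2$ and $m\geq n/(2K)$. Take $\delta$ and $\pi_1,\pi_2,\pi_3$ from Lemma~\ref{lem:equations}.

The variable set $V$ consists of $P\times[m]$ and $(W\setminus P)\times[\ell m]$, which together have at most $Km\leq n$ elements, and of enough isolated variables to make $|V|=n$. For $a\in[\ell m]$, define an injection $\iota_a:W\to V$ by
\[
\iota_a(w)=
\begin{cases}
(w,\pi_i(a))&\text{if }w\in P_i,\\
(w,a)&\text{if }w\notin P.
\end{cases}
\]
For $\bb\in\G^{\ell m}$, let $I[\bb]$ be the instance on $V$ whose set of constraints is
\[
\bigcup_{a\in[\ell m]}\iota_a(Q_{b_a}),
\]
where $\iota_a$ acts on a constraint by renaming its variables. Every variable lies in at most $\ell$ of the sets $\iota_a(W)$. Therefore all degrees are at most $d$, and every constraint belongs to at most $\ell$ of the copies $\iota_a(Q_{b_a})$.

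\subsection{Analysis}

\begin{lemma}[Completeness]\label{lem:completeness}
If $\bb$ lies in the support of $\Dyes$, then $I[\bb]$ is satisfiable.
\end{lemma}

\begin{proof}
Take a solution of~\eqref{eq:system} and put $x^a=(y_i(\pi_i(a)))_{i\in[3]}\in S_{b_a}$. Give the variable $\iota_a(w)$ the value $\tau_{x^a}(w)$. If $\iota_a(w)=\iota_{a'}(w')$ with $a\neq a'$, then $w=w'\in P_i$ and $\pi_i(a)=\pi_i(a')$ for some $i$, so $x^a_i=x^{a'}_i$. By Lemma~\ref{lem:gadget}(1), the assignment is therefore well defined and satisfies every $\iota_a(Q_{b_a})$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:soundness}
For $\bb\sim\Dno$, the instance $I[\bb]$ is $\varepsilon$-far with probability at least $1-e^{-m}$.
\end{lemma}

\begin{proof}
To each assignment $\sigma:V\to D$ associate the \emph{prediction} $\beta^\sigma\in\G^{\ell m}$ given by
\[
\beta^\sigma_a=\dec\bigl((\sigma\circ\iota_a)|_P\bigr).
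\]
This vector does not depend on $\bb$ and is determined by the values of $\sigma$ on $P\times[m]$. So there are at most $|D|^{|P|m}$ predictions.

The coordinates of $\bb$ agree with a fixed prediction independently, each with probability $1/|\G|\leq1/2$. By Hoeffding's inequality~\cite{Hoe63}, the probability of at least $3\ell m/4$ agreements is at most $\exp(-2(1/4)^2\ell m)=e^{-\ell m/8}$. Hence, except with probability at most
\[
|D|^{|P|m}e^{-\ell m/8}\leq e^{-m},
\]
the vector $\bb$ differs from every prediction in at least $\ell m/4$ coordinates.

Fix such a $\bb$ and any assignment $\sigma$. By Lemma~\ref{lem:gadget}(2), $\sigma$ violates a constraint of $\iota_a(Q_{b_a})$ whenever $\beta^\sigma_a\neq b_a$. Each constraint belongs to at most $\ell$ copies, so $\sigma$ violates at least $m/4\geq n/(8K)=\varepsilon dn$ constraints.
\end{proof}

Fix a total order on all possible constraints on $V$, and let the oracle always return the first unseen constraint of the input on the queried variable.

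\begin{lemma}[Indistinguishability]\label{lem:indistinguishability}
An algorithm that makes at most $\delta m/\ell$ queries accepts $I[\bb]$ with the same probability for $\bb\sim\Dyes$ as for $\bb\sim\Dno$.
\end{lemma}

\begin{proof}
The constraints on a variable $v$ are determined by the coordinates $b_a$ with $v\in\iota_a(W)$. There are at most $\ell$ such indices $a$, and they do not depend on $\bb$. Once its random bits are fixed, the algorithm is therefore simulated by a decision tree that reads at most $\delta m$ coordinates of $\bb$. A given leaf is reached exactly when at most $\delta m$ specified coordinates take specified values. By Lemma~\ref{lem:equations}, this event has the same probability under both distributions. Sum over the accepting leaves and average over the random bits.
\end{proof}

\subsection{Conclusion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
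By Lemma~\ref{lem:completeness}, an $\varepsilon$-tester accepts $I[\bb]$ with probability at least $2/3$ when $\bb\sim\Dyes$. By Lemma~\ref{lem:soundness}, it accepts with probability at most $1/3+e^{-m}<2/3$ when $\bb\sim\Dno$. By Lemma~\ref{lem:indistinguishability}, it must make more than
\[
\frac{\delta m}{\ell}\geq\frac{n}{200\ell^3K}
\]
queries. This holds for every $n\geq2K$, so we may take $\gamma=1/(200\ell^3K)$.
\end{proof}

\begin{remark}
Every $I[\bb]$ has at least $m\geq n/(2K)$ and at most $dn$ constraints. The same instances thus prove the MaxCSP form of the theorem~\cite[Theorem 1.8]{Fei26}: even on inputs promised to have at least $n/(2K)$ constraints, $\Omega(n)$ queries are needed to distinguish satisfiable instances from those in which every assignment violates at least an $\varepsilon$ fraction of the constraints.
\end{remark}

\begin{thebibliography}{FMW26}

\bibitem[BHR05]{BHR05}
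Eli Ben-Sasson, Prahladh Harsha, and Sofya Raskhodnikova.
Some 3CNF properties are hard to test.
\emph{SIAM Journal on Computing}, 35(1):1--21, 2005.

\bibitem[BJK05]{BJK05}
Andrei Bulatov, Peter Jeavons, and Andrei Krokhin.
Classifying the complexity of constraints using finite algebras.
\emph{SIAM Journal on Computing}, 34(3):720--742, 2005.

\bibitem[BK14]{BK14}
Libor Barto and Marcin Kozik.
Constraint satisfaction problems solvable by local consistency methods.
\emph{Journal of the ACM}, 61(1), Article 3, 2014.

\bibitem[BOT02]{BOT02}
Andrej Bogdanov, Kenji Obata, and Luca Trevisan.
A lower bound for testing 3-colorability in bounded-degree graphs.
In \emph{FOCS}, pages 93--102, 2002.

\bibitem[DK13]{DK13}
V\'ictor Dalmau and Andrei Krokhin.
Robust satisfiability for CSPs: hardness and algorithmic results.
\emph{ACM Transactions on Computation Theory}, 5(4), Article 15, 2013.

\bibitem[Fei26]{Fei26}
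Yumou Fei.
Unbounded-width CSPs are untestable in a sublinear number of queries.
In \emph{RANDOM}, 2026. Numbering follows arXiv:2510.27012.

\bibitem[FMW26]{FMW26}
Yumou Fei, Dor Minzer, and Shuo Wang.
Near-optimal space lower bounds for streaming CSPs.
arXiv:2604.01400, 2026.

\bibitem[FV98]{FV98}
Tom\'as Feder and Moshe Y. Vardi.
The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory.
\emph{SIAM Journal on Computing}, 28(1):57--104, 1998.

\bibitem[Gei68]{Gei68}
David Geiger.
Closed systems of functions and predicates.
\emph{Pacific Journal of Mathematics}, 27(1):95--100, 1968.

\bibitem[GGR98]{GGR98}
Oded Goldreich, Shafi Goldwasser, and Dana Ron.
Property testing and its connection to learning and approximation.
\emph{Journal of the ACM}, 45(4):653--750, 1998.

\bibitem[GR99]{GR99}
Oded Goldreich and Dana Ron.
A sublinear bipartiteness tester for bounded degree graphs.
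\emph{Combinatorica}, 19(3):335--373, 1999.

\bibitem[GR02]{GR02}
Oded Goldreich and Dana Ron.
Property testing in bounded degree graphs.
\emph{Algorithmica}, 32(2):302--343, 2002.

\bibitem[Hoe63]{Hoe63}
Wassily Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem[Sze92]{Sze92}
\'Agnes Szendrei.
A survey on strictly simple algebras and minimal varieties.
In \emph{Universal Algebra and Quasigroup Theory}, pages 209--239. Heldermann, 1992.

\bibitem[Val09]{Val09}
Matthew Valeriote.
A subalgebra intersection property for congruence distributive varieties.
\emph{Canadian Journal of Mathematics}, 61(2):451--464, 2009.

\bibitem[Yos11]{Yos11}
Yuichi Yoshida.
Optimal constant-time approximation algorithms and (unconditional) inapproximability results for every bounded-degree CSP.
In \emph{STOC}, pages 665--674, 2011.

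\bibitem[Yos26]{Yos26}
Yuichi Yoshida.
Bounded-width CSPs are testable with sublinear queries in the bounded-degree model.
arXiv:2612.05371, 2026.

\end{thebibliography}

\end{document}
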